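\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oss}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\ord}{ord}

\title{Wilf's inequality for curve singularities\\ with several branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

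\begin{document}
\maketitle

\begin{abstract}
\noindent
Wilf's inequality for a curve singularity says that the colength of the conductor in the normalization is at most the embedding dimension times its colength in the local ring. We prove it, in every embedding dimension and characteristic, for all curves with reduced tangent cone, and we classify the cases of equality. This follows from an inequality for arbitrary algebroid curves, obtained from an Ap\'ery basis, whose error term measures only the ramification of the branches. We also show that, for every algebroid curve, the ratio of the two colengths is bounded in terms of the embedding dimension alone.
\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 14H20, 13H15, 13D40, 20M14

\section{Introduction}

Let $K$ be an algebraically closed field. An algebroid curve with $d$ branches is a reduced one-dimensional quotient $\OO$ of a power series ring over $K$, having $d$ minimal primes. Its normalization is $\Ob=K[[t_1]]\times\cdots\times K[[t_d]]$, and the orders of its non-zerodivisors form the value semigroup $S\subseteq\N^d$. If $\cc=\OO:\Ob$ is the conductor, then $S$ determines the multiplicity $e$ and the three lengths
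\[
\delta=l(\Ob/\OO),\qquad n=l(\OO/\cc),\qquad c=l(\Ob/\cc)=\delta+n
\]
(see \cite{BDF}). Throughout, $\OO$ is singular and $\nu$ is its embedding dimension.

For $\nu=2$ the possible value semigroups are known. D'Anna, Delgado, Guerrieri, Maugeri and Micale \cite{DDGMM} construct all of them by extending a theorem of Ap\'ery \cite{Apery}. Their method is to follow a basis $1,y,\dots,y^{e-1}$ of $\OO$ over $K[[x]]$ through successive blow-ups. For larger $\nu$, even the restrictions on the pair $(c,n)$ are not understood. Plane curves satisfy $c=2n$, and the natural candidate for an extension is \emph{Wilf's inequality}
\begin{equation}\label{wilf}
c\le \nu\, n .
\end{equation}

For monomial branches, \eqref{wilf} is the conjecture of Wilf on numerical semigroups \cite{Wilf}. It holds if $\nu\le3$ \cite{FGH} or $c\le 3e$ \cite{Eliahou}. A recent preprint of Svoray \cite{Svoray} settles $\nu=4$ and shows that there are at most finitely many exceptions. Zhai \cite{Zhai} proved that every numerical semigroup satisfies \eqref{wilf} up to the error term $(\nu-2)(e-1)/2$.

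Moscariello and Sammartano \cite[Question 9]{MS} proposed to study \eqref{wilf} for general one-dimensional rings. D'Anna and Moscariello \cite{DM} proved it for almost Gorenstein rings and asked whether it always holds. For arbitrary curves they obtained the bound $c\le(\nu-1)n^2+n$, which is quadratic in $n$.

The aim of this paper is to prove inequalities of Wilf type for any number of branches. One difficulty is that Ap\'ery sets are infinite when $d>1$. Another is that the conductor has a different order on each branch, so that there is no single Frobenius number with which all the Ap\'ery elements can be compared. We replace the Ap\'ery set with a monomial basis of the graded ring that the valuations of the branches associate to $\OO$. Then we let the conductor assign a separate threshold to each element of this basis. The key point is that these thresholds can only decrease along the basis.

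Let $\nu^*$ be the embedding dimension of that graded ring (Definition \ref{cone}). For one branch, $\nu^*$ is the number of minimal generators of $S$. If the tangent cone of $\OO$ is reduced, or if $\OO$ is quasi-homogeneous with a homogeneous transversal parameter, then $\nu^*=\nu$. Our results are the following.
\begin{enumerate}
\item Every algebroid curve satisfies
\[
c\le \nu^* n+\tfrac12(\nu^*-2)(e-d)
\]
(Theorem \ref{main}). So $c\le\nu^*n$ when the branches are smooth, and \eqref{wilf} holds for every curve with reduced tangent cone. For points of $\mathbb P^r$ this gives a sharp inequality between the Hilbert function and the degrees of the separators (Corollary \ref{points}).
\item For smooth branches, equality holds exactly for the curves obtained by blowing down a set of points which is unisolvent for polynomial interpolation (Theorem \ref{equality}). Besides the analogues of the two extremal families of numerical semigroups in \cite[Question 8]{MS}, infinitely many further families occur.
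\item Every algebroid curve satisfies $c\le(2\nu^*-1)n$ and $c\le(2^\nu-1)n$ (Theorems \ref{factor2} and \ref{uniform}). In each embedding dimension, the second bound replaces the quadratic bound of \cite{DM} with a linear one.
\end{enumerate}

We do not prove Wilf's conjecture, and we do not prove \eqref{wilf} for arbitrary curves. Wilf's conjecture is the totally ramified case $d=1$ of the inequality $c\le\nu^*n$, and what we settle is the unramified case $d=e$. For $d=1$ our first inequality is Zhai's.

The summation along coordinate lines in Section \ref{sec3} is the device of \cite[Lemma 3]{Zhai}; it is also used in \cite{Svoray}, and was applied to graded Artinian algebras in \cite{HW}. For a cone over points whose separators all have the same degree, \eqref{wilf} already follows from that lemma or from \cite[Theorem 5.11]{Eliahou}. The new ingredient here is the variable threshold.

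The paper is organized as follows. Section \ref{sec2} introduces the graded ring of a curve. Section \ref{sec3} proves an inequality for chains of ideals in a finite algebra. Section \ref{sec4} applies it to the normalization and to the blow-up, and determines the cases of equality. Section \ref{sec5} contains the two bounds without error term.

\section{Preliminaries on algebroid curves}\label{sec2}

Let $\m$ be the maximal ideal of $\OO$ and let $v_i$ be the order in $t_i$. The multiplicity of the $i$-th branch is $e_i=\min v_i(\m)$, and $e=e_1+\cdots+e_d$. Hence $e=d$ if and only if all the branches are smooth. Since $K$ is infinite, there is $x\in\m$ with $v_i(x)=e_i$ for all $i$. Such an element is called a \emph{transversal parameter}, and it satisfies $\m\Ob=x\Ob$. After multiplying each $t_i$ by a constant, we may assume that the $i$-th component of $x$ begins with $t_i^{e_i}$. We write $\cc=\prod_i t_i^{c_i}K[[t_i]]$, so that $c=\sum_i c_i$.

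Let $q$ be the least common multiple of $e_1,\dots,e_d$. For $f\in\Ob$ set
\[
\omega(f)=\min_i\frac{q}{e_i}\,v_i(f),\qquad F^s=\{f\in\Ob\mid\omega(f)\ge s\}.
\]
The graded ring of this filtration is
\[
B=K[t_1]\times\cdots\times K[t_d],\qquad \deg t_i=q/e_i .
\]
The initial form of $x$ is $\xi=(t_1^{e_1},\dots,t_d^{e_d})\in B_q$. Multiplication by $\xi$ is a bijection $B_s\to B_{s+q}$ for every $s\ge0$.

For a subspace $M\subseteq\Ob$, let $\gr M\subseteq B$ be the span of the initial forms of its elements. If $M\subseteq M'$ contain some $F^s$, then $\dim M'/M=\dim \gr M'/\gr M$.

\begin{definition}\label{cone}
We set $G=\gr\OO\subseteq B$. We denote by $\nu^*$ the minimal number of homogeneous generators of the $K$-algebra $G$.
\end{definition}

The ring $G$ is finite over $K[\xi]$ and contains $\gr\cc=\prod_i t_i^{c_i}K[t_i]$. Moreover
\[
\dim B/G=\delta,\qquad \dim G/\gr\cc=n .
\]
We have $G_0=K$ and $G_s=0$ for $0<s<q$. Therefore $G$ has a minimal system of homogeneous generators of the form
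\begin{equation}\label{gens}
\xi,\ y_1,\dots,y_r,\qquad r=\nu^*-1,\qquad a_j:=\deg y_j\ge q .
\end{equation}
By completeness, $\OO=K[[x,f_1,\dots,f_r]]$ for any elements $f_j\in\OO$ with initial forms $y_j$. In particular $2\le\nu\le\nu^*$.

\begin{prop}\label{nustar}
\begin{enumerate}
\item If $d=1$, then $G=K[S]$, and $\nu^*$ is the number of minimal generators of $S$.
\item If $\OO$ is the completion of a positively graded $K$-algebra having a homogeneous transversal parameter, then $G$ is isomorphic to that algebra and $\nu^*=\nu$.
\item If the tangent cone $\gr_\m\OO$ is reduced, then the branches are smooth, $G=\gr_\m\OO$ and $\nu^*=\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement is clear.

In the second, each branch is the closure of a $K^*$-orbit, so the $t_i$ can be chosen homogeneous. Since $x$ is homogeneous, the degree of $t_i$ is $(\deg x)/e_i$. The given grading is thus proportional to the grading of $B$, and the statement follows.

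For the third, let $\ord$ be the $\m$-adic order and choose $N$ with $x^N\Ob\subseteq\OO$. From $x^{s+N}\Ob\subseteq\m^s\subseteq x^s\Ob$ we see that $\ord f-\omega(f)/q$ is bounded on $\OO\setminus\{0\}$. We always have $\omega(f^k)=k\,\omega(f)$, and $\ord f^k=k\ord f$ because $\gr_\m\OO$ is reduced. Hence $\ord=\omega/q$ on $\OO$. Applying this to the elements $(0,\dots,t_i^k,\dots,0)$ with $k\ge c_i$, we find that $k/e_i$ is an integer for all large $k$. So $e_i=1$, $q=1$ and $G=\gr_\m\OO$.
\end{proof}

We will work in the finite algebra
\[
E=B/(\xi-1)=\prod_{i=1}^d K[t_i]/(t_i^{e_i}-1),
\]
which has dimension $e$. It is graded by $\mathbb Z/q\mathbb Z$, and we write $E^{(s)}$ for the component of the class of $s$. The projection $\pi:B\to E$ restricts to a bijection $B_s\to E^{(s)}$ for every $s\ge 0$. Since $G_s=B_s$ for large $s$, the algebra $E$ is generated by the images of $y_1,\dots,y_r$. We denote these images by the same letters.

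\section{Preliminary results on finite algebras}\label{sec3}

In this section $E$ is any nonzero finite-dimensional commutative $K$-algebra. We fix generators $y_1,\dots,y_r$, with $r\ge1$, and positive integers $a_1,\dots,a_r$. For $u\in\N^r$ we set
\[
y^u=y_1^{u_1}\cdots y_r^{u_r},\qquad w(u)=\sum_j a_ju_j,\qquad |u|=\sum_j u_j .
\]
Let $E_s$ be the span of the monomials $y^u$ with $w(u)\le s$. The unit vectors of $\N^r$ are denoted by $\eps_1,\dots,\eps_r$. We order $\N^r$ first by $w$ and then lexicographically. This total order $\prec$ is compatible with addition.

\begin{definition}
The \emph{Ap\'ery diagram} of $E$ is the set $A$ of those $u\in\N^r$ such that $y^u$ is not a linear combination of monomials $y^{u'}$ with $u'\prec u$.
\end{definition}

By induction on $\prec$, every monomial $y^u$ is a combination of monomials $y^{u'}$ with $u'\in A$ and $u'\preceq u$. Hence the monomials with exponent in $A$ form a basis of $E$, and those of weight at most $s$ form a basis of $E_s$.

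For $0\ne f\in E$, let $\lead(f)\in A$ be the largest exponent in the expansion of $f$ in this basis. The dimension of a subspace of $E$ equals the number of leading exponents of its nonzero elements.

\begin{lemma}\label{lead}
Let $u,u'\in\N^r$ with $u+u'\in A$. Then $u\in A$. Moreover, if $\lead(f)=u$, then $y^{u'}f\neq0$ and $\lead(y^{u'}f)=u+u'$.
\end{lemma}

\begin{proof}
If $y^u$ were a combination of smaller monomials, multiplication by $y^{u'}$ would show the same for $y^{u+u'}$. So $u\in A$.

If $\lead(f)=u$, then $y^{u'}f$ is a nonzero multiple of $y^{u+u'}$ plus a combination of smaller monomials. Each of these expands into basis monomials smaller than $y^{u+u'}$.
\end{proof}

A \emph{$j$-line} of $A$ is a nonempty subset obtained by fixing all the coordinates except the $j$-th one. By Lemma \ref{lead}, the $j$-th coordinate takes on such a line the values $0,1,\dots,l$ for some $l$.

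For $u\in A$, let $\tau_j(u)$ be the last point of the $j$-line through $u$, and write $\tau_j(u)=u+\rho_j(u)\eps_j$. On each $j$-line, $\rho_j(u)$ and $u_j$ take the same values in opposite order. Therefore
\begin{equation}\label{reflect}
\sum_{u\in A}\rho_j(u)=\sum_{u\in A}u_j .
\end{equation}

\begin{prop}\label{core}
Let $\fa_0\subseteq\fa_1\subseteq\cdots$ be ideals of $E$, with $\fa_s\subseteq E_s$ for all $s$ and $\fa_s=E$ for large $s$. Then
\begin{equation}\label{coreineq}
\sum_{s\ge0}\dim E/E_s\ \le\ r\sum_{s\ge0}\dim E_s/\fa_s .
\end{equation}
If equality holds and $\eps_1,\dots,\eps_r\in A$, then $a_1=\cdots=a_r$ and $A=\{u\in\N^r\mid |u|\le k\}$ for some $k\ge1$.
\end{prop}

\begin{proof}
For $u\in A$ we define the \emph{threshold}
\[
\gamma(u)=\min\{s\mid u=\lead(f)\text{ for some nonzero }f\in\fa_s\}.
\]
Then $\dim\fa_s=\#\{u\in A\mid\gamma(u)\le s\}$. Since $\fa_s\subseteq E_s$, we have $\gamma(u)\ge w(u)$. It follows that
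\begin{equation}\label{sums}
\sum_{s\ge0}\dim E/E_s=\sum_{u\in A}w(u),\qquad
\sum_{s\ge0}\dim E_s/\fa_s=\sum_{u\in A}\bigl(\gamma(u)-w(u)\bigr).
\end{equation}

Each $\fa_s$ is an ideal, so Lemma \ref{lead} gives $\gamma(u+u')\le\gamma(u)$ whenever $u+u'\in A$. In particular, for all $u$ and $j$,
\begin{equation}\label{chain}
\gamma(u)\ \ge\ \gamma(\tau_j(u))\ \ge\ w(\tau_j(u))=w(u)+a_j\rho_j(u).
\end{equation}
Summing over $u$ and using \eqref{reflect}, we get
\[
\sum_{u\in A}\bigl(\gamma(u)-w(u)\bigr)\ \ge\ \sum_{u\in A}a_ju_j\qquad(j=1,\dots,r).
\]
By \eqref{sums}, the sum of these $r$ inequalities is \eqref{coreineq}.

Suppose now that equality holds and that all the $\eps_j$ belong to $A$. Then \eqref{chain} consists of equalities for all $u$ and $j$. So $\gamma$ is constant on every line. By Lemma \ref{lead} each point of $A$ is joined to $0$ by a sequence of lines, so $\gamma$ has a constant value $\gamma_0$ on $A$. Thus the last point of every line has weight $\gamma_0$.

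Let $k_i\eps_i$ be the last point of the $i$-th axis, where $k_i\ge1$. For $j\ne i$, the $j$-line through $(k_i-1)\eps_i$ starts at weight $\gamma_0-a_i$ and ends at weight $\gamma_0$. Hence $a_j$ divides $a_i$. By symmetry all the $a_j$ have a common value $a$, and $\gamma_0=ka$ with $k\ge1$.

Every $u\in A$ now satisfies $|u|\le k$, and a point with $|u|<k$ is not the last point of any line. Therefore $A=\{u\mid |u|\le k\}$.
\end{proof}

\section{Wilf's inequality for several branches}\label{sec4}

\subsection{The main inequality}

We return to the notation of Section \ref{sec2}. Let $A$ be the Ap\'ery diagram of $E=B/(\xi-1)$ with respect to the generators and the weights in \eqref{gens}.

\begin{lemma}\label{apery}
For every $s\ge0$, the space $\pi(G_s)$ has as a basis the monomials $y^u$ with $u\in A$, $w(u)\le s$ and $w(u)\equiv s\pmod q$. Moreover
\[
\sum_{u\in A}w(u)=q\Bigl(\delta+\frac{e-d}{2}\Bigr).
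\]
\end{lemma}

\begin{proof}
The space $\pi(G_s)$ is spanned by all the monomials $y^u$ with $w(u)\le s$ and $w(u)\equiv s\pmod q$. Each of them expands into basis monomials of weight at most $s$. Since $E$ is graded modulo $q$, only weights congruent to $s$ occur. This proves the first statement.

The space $\pi(B_s)=E^{(s)}$ has as a basis all the $y^u$ with $u\in A$ and $w(u)\equiv s\pmod q$. Hence
\[
\delta=\sum_{s\ge0}\dim B_s/G_s=\sum_{u\in A}\Bigl\lfloor\frac{w(u)}{q}\Bigr\rfloor .
\]
The elements $t_i^l$ with $0\le l<e_i$ form a second homogeneous basis of $E$. So the remainders modulo $q$ of the numbers $w(u)$ are the numbers $lq/e_i$, counted with multiplicity. Their sum is $\sum_i q(e_i-1)/2=q(e-d)/2$, and the formula follows.
\end{proof}

\begin{oss}
The lemma says that $G=\bigoplus_{u\in A}K[\xi]\,y^u$. For $d=1$, the numbers $w(u)$ are the elements of the Ap\'ery set of $S$ with respect to $e$.
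\end{oss}

\begin{theorem}\label{main}
Every algebroid curve with $d$ branches and multiplicity $e$ satisfies
\[
c\ \le\ \nu^*n+\frac{(\nu^*-2)(e-d)}{2}.
\]
In particular, if all the branches are smooth, then $c\le\nu^*n$.
\end{theorem}

\begin{proof}
Set $\gamma_i=(c_i+e_i-1)\,q/e_i$. The $i$-th factor of $E$ is spanned by the images of $t_i^{c_i},\dots,t_i^{c_i+e_i-1}$. These elements belong to $\gr\cc\subseteq G$ and have degree at most $\gamma_i$. So the $i$-th factor is contained in $E_{\gamma_i}$.

Let $\fa_s$ be the ideal of $E$ formed by the factors with $\gamma_i\le s$. This chain satisfies the hypotheses of Proposition \ref{core}, and
\[
\sum_{s\ge0}\dim E/\fa_s=\sum_i e_i\gamma_i=q\,(c+e-d).
\]
By \eqref{sums} and Lemma \ref{apery} we have
\[
\sum_{s\ge0}\dim E/E_s=q\Bigl(\delta+\frac{e-d}2\Bigr),
\quad\text{and hence}\quad
\sum_{s\ge0}\dim E_s/\fa_s=q\Bigl(n+\frac{e-d}2\Bigr).
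\]
Proposition \ref{core} now gives
\[
\delta+\frac{e-d}{2}\ \le\ (\nu^*-1)\Bigl(n+\frac{e-d}{2}\Bigr).
\]
Since $c=\delta+n$, this is the statement.
\end{proof}

Together with Proposition \ref{nustar}, the theorem answers the question of \cite{DM} for the following curves.

\begin{cor}\label{reduced}
Wilf's inequality $c\le\nu n$ holds for every algebroid curve with reduced tangent cone. It also holds for every quasi-homogeneous curve with smooth branches and a homogeneous transversal parameter.
\end{cor}

\begin{oss}
Suppose that the branches are smooth. Then $\OO$ maps onto each $K[[t_i]]$, so the elements of $\OO$ vanishing on all the branches except the $i$-th one form the ideal $t_i^{c_i}K[[t_i]]$. Thus $c_i$ is the intersection multiplicity of the $i$-th branch with the union of the others. Theorem \ref{main} then reads
\[
\delta\le\Bigl(1-\frac1{\nu^*}\Bigr)(c_1+\cdots+c_d),
\]
to be compared with the formula $\delta=\frac12(c_1+\cdots+c_d)$ for plane curves.
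\end{oss}

\subsection{The case of equality}

A family of points of $K^r$ is \emph{unisolvent in degree $k$} if the evaluation map at these points is bijective on polynomials of degree at most $k$. Equivalently, there are $\binom{k+r}{r}$ points, and no nonzero polynomial of degree at most $k$ vanishes at all of them.

Elements $z_1,\dots,z_r\in\Ob$ determine $d$ points of $K^r$: the coordinates of the $i$-th point are the constant terms of the $i$-th components of $z_1,\dots,z_r$.

\begin{theorem}\label{equality}
Let $\OO$ be an algebroid curve with smooth branches, and let $x$ be a transversal parameter. The following conditions are equivalent.
\begin{enumerate}
\item $c=\nu^*n$.
\item There are integers $a,k,r\ge1$ and elements $z_1,\dots,z_r\in\Ob$ such that
\[
\OO=K[[x,\,x^az_1,\dots,x^az_r]],
\]
and the $d$ points determined by $z_1,\dots,z_r$ are unisolvent in degree $k$.
\end{enumerate}
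In this case $\nu=\nu^*=r+1$ and $\cc=x^{ak}\Ob$.
\end{theorem}

\begin{proof}
Here $q=1$, $F^s=x^s\Ob$ and $E=K^d$.

Assume (1). We first check that each $\eps_j$ belongs to $A$. The monomials smaller than $y_j$ do not involve $y_j$. So a relation in $E$ expressing $y_j$ through them would, after homogenizing with $\xi$, contradict the minimality of the system \eqref{gens}.

The proof of Theorem \ref{main} shows that equality holds in \eqref{coreineq}. By Proposition \ref{core}, all the $a_j$ have a common value $a$, and the monomials $y^u$ with $|u|\le k$ form a basis of $K^d$. Lift each $y_j$ to an element $x^az_j$ of $\OO\cap x^a\Ob$. These elements generate $\OO$ together with $x$. The image of $y_j$ in $K^d$ is the vector of constant terms of $z_j$. This proves (2).

Assume (2). By Nakayama's lemma, the monomials $z^u$ with $|u|\le k$ form a basis of $\Ob$ over $K[[x]]$. The module
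\[
M=\bigoplus_{|u|\le k}K[[x]]\,x^{a|u|}z^u\ \subseteq\ \OO
\]
contains $x^{ak}\Ob$. Hence it also contains all the monomials $x^{a|u|}z^u$ with $|u|>k$, and $M=\OO$. So $G$ is generated by the initial forms of $x,x^az_1,\dots,x^az_r$, which gives $\nu^*\le r+1$.

The monomials with $|u|>k$ lie in $x\OO$, so
\[
\OO/(x)\cong K[Y_1,\dots,Y_r]/(Y_1,\dots,Y_r)^{k+1}.
\]
Since $k\ge1$ and $x\notin\m^2$, we obtain $\nu=r+1$, and therefore $\nu^*=r+1$.

The mean of $|u|$ over the simplex $\{|u|\le k\}$ is $kr/(r+1)$. Thus $\delta=akd\,r/(r+1)$. From $x^{ak}\Ob\subseteq\cc$ we get $c\le akd=(r+1)\delta/r$, and Theorem \ref{main} gives the opposite inequality. So $c=akd$, which means that $\cc=x^{ak}\Ob$ and $c=(r+1)n$.
\end{proof}

\begin{oss}
The curves in (2) are obtained from $d$ disjoint smooth branches by multiplying all the coordinates other than $x$ by $x$, and doing so $a$ times. This is the analogue in higher codimension of the blow-down in \cite[Section 4.2]{DDGMM}.

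For $r=1$ we get plane curves, and for $k=1$ we get the rings $K[[x]]+x^a\Ob$. These correspond to the two families of numerical semigroups that are expected to be the only extremal ones for Wilf's conjecture \cite[Question 8]{MS}. The curves with $r,k\ge2$ belong to neither family.
\end{oss}

Let $X=\{P_1,\dots,P_d\}\subset\mathbb P^r$ be a set of $d\ge2$ points, with Hilbert function $H_X$. The \emph{separator degree} $s_i$ is the least degree of a form vanishing on $X\setminus\{P_i\}$ and not at $P_i$. For the cone over $X$ one has $c_i=s_i$ and $\delta=\sum_t(d-H_X(t))$; see \cite{Orecchia} for conductors of such cones.

\begin{cor}\label{points}
With this notation,
\[
\sum_{t\ge0}\bigl(d-H_X(t)\bigr)\ \le\ \frac{r}{r+1}\,(s_1+\cdots+s_d).
\]
Equality holds if and only if, for some $k\ge1$, we have $d=\binom{k+r}{r}$ and $X$ lies on no hypersurface of degree $k$.
\end{cor}

\begin{proof}
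The cone over $X$ has smooth branches and $\nu^*=\nu\le r+1$. Theorem \ref{main} gives $\delta\le(1-1/\nu)c\le rc/(r+1)$. Equality forces $\nu=r+1$, and then Theorem \ref{equality} applies. There $a=1$, because $G$ is generated in degree one.
\end{proof}

\begin{ex}\label{six}
Let $X$ consist of four points of $\mathbb P^2$, exactly three of which are collinear. The separator degrees are $2,2,2,1$. So $c=7$, $\delta=4$, $n=3$, and \eqref{wilf} reads $7\le9$.

Let now $X$ consist of six points of $\mathbb P^2$ not lying on a conic. Then $c=12$, $\delta=8$, $n=4$, and \eqref{wilf} is an equality. This ring has Cohen--Macaulay type $3$. It is not almost Gorenstein, since $\delta-n=4$ exceeds the type minus one.
\end{ex}

\subsection{The blow-up}

Proposition \ref{core} does not require $E$ to be reduced. It therefore applies also to a single blow-up $\OO'=\OO[\m/x]$, with no hypothesis on the branches or on their tangents.

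\begin{theorem}\label{blowup}
Suppose that $\gr_\m\OO$ is Cohen--Macaulay, and let $\ff=\OO:\OO'$. Then
\[
l(\OO'/\ff)\ \le\ \nu\cdot l(\OO/\ff).
\]
\end{theorem}

\begin{proof}
Write $\m=(x,x_1,\dots,x_r)$ with $r=\nu-1$. The initial form of $x$ in $\gr_\m\OO$ is a parameter, hence a non-zerodivisor. If $f\in\OO\cap x^s\OO'$, then $x^kf\in\m^{s+k}$ for some $k$, and so $f\in\m^s$. Thus $\OO\cap x^s\OO'=\m^s$.

In this proof let $E=\OO'/x\OO'$, let $y_j$ be the class of $x_j/x$, and let $a_j=1$. The graded ring of $\OO'$ for the $x$-adic filtration is a polynomial ring $E[\xi]$. By the previous paragraph, the graded ring of $\OO$ is $\bigoplus_sE_s\xi^s$.

Since $\ff$ is an ideal of $\OO'$ of finite colength contained in $\OO$, its graded ideal is $\bigoplus_s\fa_s\xi^s$ for a chain of ideals as in Proposition \ref{core}. That proposition gives $l(\OO'/\OO)\le r\cdot l(\OO/\ff)$. Adding $l(\OO/\ff)$ to both sides concludes the proof.
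\end{proof}

\begin{oss}
The inequality does not hold for all the rings between $\OO$ and $\Ob$. For the second curve of Example \ref{six}, the ring $\m:\m$ has conductor $\m$, and $l((\m:\m)/\m)=4>3=\nu\cdot l(\OO/\m)$.
\end{oss}

\section{Bounds for arbitrary algebroid curves}\label{sec5}

The error term of Theorem \ref{main} can be removed at the price of a factor smaller than two.

\begin{theorem}\label{factor2}
Every algebroid curve satisfies $c\le(2\nu^*-1)\,n$.
\end{theorem}

\begin{proof}
Let $E$ and $A$ be as in Lemma \ref{apery}, and set $\fb_s=\pi((\gr\cc)_s)$. We have $\fb_s\subseteq\fb_{s+q}$ and $\fb_s\subseteq\pi(G_s)$, and the second inclusion is an equality for large $s$.

For $u\in A$, let $\eta(u)$ be the least integer $l\ge0$ such that $u$ is the leading exponent of an element of $\fb_{w(u)+lq}$. By Lemma \ref{apery}, $\dim\pi(G_s)/\fb_s$ is the number of $u\in A$ with
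\[
w(u)\equiv s\pmod q,\qquad w(u)\le s<w(u)+q\,\eta(u).
\]
Summing over $s$, we get $n=\sum_{u\in A}\eta(u)$.

Set $b_j=\lfloor a_j/q\rfloor$. Since $a_j\ge q$, we have $b_j\ge1$ and $a_j<2qb_j$. In $B$ the element $y_j$ is divisible by $\xi^{b_j}$, and $\gr\cc$ is an ideal of $B$. Hence
\[
y_j\,\fb_s\subseteq\fb_{s+a_j-qb_j}.
\]

Let $u+\eps_j\in A$. By this inclusion and Lemma \ref{lead}, $u+\eps_j$ is the leading exponent of an element of $\fb_{s'}$, where
\[
s'=w(u+\eps_j)+q\,(\eta(u)-b_j).
\]
Necessarily $s'\ge w(u+\eps_j)$, and so $\eta(u)\ge\eta(u+\eps_j)+b_j$.

Iterating along the $j$-line gives $\eta(u)\ge b_j\rho_j(u)$. By \eqref{reflect} we obtain $n\ge b_j\sum_{u\in A}u_j$ for every $j$. Finally, by Lemma \ref{apery},
\[
\delta\le\frac1q\sum_{u\in A}w(u)\le 2\sum_{j=1}^r b_j\sum_{u\in A}u_j\le 2rn .
\]
Thus $c=\delta+n\le(2r+1)n=(2\nu^*-1)n$.
\end{proof}

The number $\nu^*$ is not bounded in terms of $\nu$, as plane branches with many characteristic exponents show. The last bound involves only $\nu$. Its proof passes to a monomial ideal, as in Lech's inequality \cite{Lech}.

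\begin{theorem}\label{uniform}
Every algebroid curve of embedding dimension $\nu$ satisfies
\[
c\le(2^\nu-1)\,n .
\]
\end{theorem}

\begin{proof}
The conductor is a principal ideal of $\Ob$, generated by a non-zerodivisor. So $\cc/\cc^2\cong\Ob/\cc$, and $l(\OO/\cc^2)=n+c$.

Write $\OO$ as a quotient of $P=K[[X_1,\dots,X_\nu]]$, and let $I\subset P$ be the inverse image of $\cc$. Then $l(P/I)=n$, and $P/I^2$ maps onto $\OO/\cc^2$.

Let $J$ be the initial ideal of $I$ for a local degree order. It is a monomial ideal of colength $n$. The initial ideal of $I^2$ contains $X^{2u}$ for every $X^u\in J$. Hence, if $X^u$ is outside the initial ideal of $I^2$, then $X^{\lfloor u/2\rfloor}\notin J$, where the integer part is taken in each coordinate. The map $u\mapsto\lfloor u/2\rfloor$ has fibres of cardinality $2^\nu$. We conclude that
\[
n+c\le l(P/I^2)\le 2^\nu n. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

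\bibitem{Apery} R. Ap\'ery, \emph{Sur les branches superlin\'eaires des courbes alg\'ebriques}, C. R. Acad. Sci. Paris 222 (1946), 1198--1200.

\bibitem{BDF} V. Barucci, M. D'Anna, R. Fr\"oberg, \emph{Analytically unramified one-dimensional semilocal rings and their value semigroups}, J. Pure Appl. Algebra 147 (2000), 215--254.

\bibitem{DDGMM} M. D'Anna, F. Delgado, L. Guerrieri, N. Maugeri, V. Micale, \emph{The value semigroup of a plane curve singularity with several branches}, arXiv:2410.00793.

\bibitem{DM} M. D'Anna, A. Moscariello, \emph{An upper bound for the multiplicity and Wilf's conjecture for one-dimensional Cohen--Macaulay rings}, arXiv:2502.17989.

\bibitem{Eliahou} S. Eliahou, \emph{Wilf's conjecture and Macaulay's theorem}, J. Eur. Math. Soc. 20 (2018), 2105--2129; arXiv:1703.01761.

\bibitem{FGH} R. Fr\"oberg, C. Gottlieb, R. H\"aggkvist, \emph{On numerical semigroups}, Semigroup Forum 35 (1987), 63--83.

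\bibitem{HW} M. Hellus, R. Waldi, \emph{Distributions of weights and a question of Wilf}, arXiv:1804.06146.

\bibitem{Lech} C. Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. 4 (1960), 63--86.

\bibitem{MS} A. Moscariello, A. Sammartano, \emph{On a conjecture by Wilf about the Frobenius number}, Math. Z. 280 (2015), 47--53.

\bibitem{Orecchia} F. Orecchia, \emph{Points in generic position and conductors of curves with ordinary singularities}, J. London Math. Soc. (2) 24 (1981), 85--96.

\bibitem{Svoray} Y. Svoray, \emph{A proof of Wilf's conjecture and its equality case for (almost) every numerical semigroup}, arXiv:2612.15621.

\bibitem{Wilf} H. S. Wilf, \emph{A circle-of-lights algorithm for the ``money-changing problem''}, Amer. Math. Monthly 85 (1978), 562--565.

\bibitem{Zhai} A. Zhai, \emph{An asymptotic result concerning a question of Wilf}, arXiv:1111.2779.

\end{thebibliography}
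\end{document}
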